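\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\uf}{{\mathfrak u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline\partial}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\psh}{PSH}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Graphs that are complete pluripolar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be holomorphic on a domain $D$ in $\CC$. We give a necessary and
sufficient condition for the graph of $f$ to be complete pluripolar in
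$\CC^2$. For regular $D$ it says that certain determinants, formed from the
Taylor coefficients of $f$ at one point, grow at the largest rate that the
capacity of $D$ allows. We also show that the conjecture of Levenberg, Martin
and Poletsky, although false in general, holds on the unit disc for all
Hadamard gap series, for all series with integer coefficients, and for almost
all Steinhaus and Gaussian series.
\end{abstract}

\maketitle

\section{Introduction}

Levenberg, Martin and Poletsky \cite{LMP} expected the graph
\begin{equation*}
\Gamma_f=\{(z,f(z)): z\in D\}
\end{equation*}
of a holomorphic function to be \emph{complete pluripolar}, that is, to be the
exact $-\infty$ set of a plurisubharmonic function on $\CC^2$, as soon as
$D\subset\CC$ is the domain of existence of $f$. This is true for certain
lacunary series \cite{Sa,LMP} and for functions with isolated singularities
\cite{W1}. Edigarian and Wiegerinck \cite{EW1} found counterexamples, one of
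which lives on the unit disc and is smooth up to the boundary. This left the
problem of deciding which graphs are complete pluripolar. They solved it when
the singular set is polar \cite{EW2,EW3}. Edlund and J\"oricke \cite{EJ}, see
also \cite{EEW}, showed that fine analytic continuation is an obstruction, and
Wiegerinck conjectured that it accounts for the whole pluripolar hull,
cf.~\cite{W2}. We take another route, which does not involve fine holomorphy,
and give a criterion in terms of the Taylor series of $f$.

After a translation we may assume that $0\in D$ and $f(0)=0$. For $R>0$ expand
\begin{equation}\label{kernel}
\frac1{\big(1-R^{-2}z\bar\zeta\big)\big(1-R^{-2}f(z)\overline{f(\zeta)}\big)}
=\sum_{p,q\ge0}k_{pq}z^p\bar\zeta^q
\end{equation}
at the origin, and put
\begin{equation*}
\Delta_m(R)=\det(k_{pq})_{0\le p,q<m},\qquad
\gamma(f)=\lim_{R\to\infty}\limsup_{m\to\infty}\Delta_m(R)^{1/m^2}.
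\end{equation*}
Each $\Delta_m(R)$ is a polynomial in $R^{-2}$, the first $m$ Taylor
coefficients of $f$ and their conjugates. Let $c(D)$ be the capacity of $D$ at
$0$. It is defined by $g(z)=-\log|z|-\log c(D)+o(1)$, where $g$ is the Green
function of $D$ with pole at $0$, and by $c(D)=0$ if $\CC\setminus D$ is polar.
Finally, let $D_R$ be the component containing $0$ of
$\{z\in D:|z|<R,\ |f(z)|<R\}$.

Our main result is
\begin{theorem}\label{thm1}
Let $f$ be holomorphic on a domain $D\ni0$ in $\CC$, with $f(0)=0$. Then
$\gamma(f)\le c(D)$. The graph $\Gamma_f$ is complete pluripolar in $\CC^2$ if
and only if
\begin{enumerate}
\item[(i)] $\gamma(f)=c(D)$, and
\item[(ii)] every $D_R$ is regular for the Dirichlet problem.
\end{enumerate}
\end{theorem}

If $\CC\setminus D$ is polar, then (i) is automatic and we are back in the
situation of \cite{EW3}. If $D$ is regular, e.g.\ simply connected, then (ii)
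is automatic. For the unit disc $\DD$ we get an analogue of the
Cauchy--Hadamard formula.

\begin{corollary}\label{cor1}
The graph of a holomorphic function $f$ on $\DD$ with $f(0)=0$ is complete
pluripolar if and only if $\limsup_{m\to\infty}\Delta_m(R)^{1/m^2}\ge1$ for
every $R$.
\end{corollary}

Gaps, integrality and randomness are the three classical causes of a natural
boundary. The next theorem confirms the conjecture of \cite{LMP} in a basic
case of each.

\begin{theorem}\label{thm2}
Let $f(z)=\sum a_nz^n$ have radius of convergence $1$. The graph of $f$ over
$\DD$ is complete pluripolar in each of the following cases.
\begin{enumerate}
\item[(a)] The number of $n\in[x,2x]$ with $a_n\ne0$ is a bounded function of
$x$. This includes every series $\sum b_kz^{n_k}$ with $n_{k+1}/n_k\ge q>1$.
\item[(b)] The $a_n$ are integers and $f$ is not rational.
\item[(c)] Almost surely, if $a_n=c_n\xi_n$, where $\limsup|c_n|^{1/n}=1$ and
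the $\xi_n$ are independent and either all uniformly distributed on
$\partial\DD$ or all standard complex Gaussian.
\end{enumerate}
\end{theorem}

By \cite{EEW} it follows that none of these functions has a finely holomorphic
continuation across $\partial\DD$. The criterion also shows that the phenomenon
discovered in \cite{EW1} is exceptional in a precise sense.

\begin{theorem}\label{thm3}
Let $D\subset\CC$ be a regular domain, let $T$ be a domain in $\CC^k$, and let
$(t,z)\mapsto f_t(z)$ be holomorphic on $T\times D$. If the graph of one $f_t$
is complete pluripolar, then this is so for all $t$ outside a pluripolar set.
\end{theorem}

The number $\gamma(f)$ is a variant of Bost's canonical semi-norm of a germ of
a curve, and the inequality $\gamma(f)\le c(D)$ corresponds to his comparison
of that semi-norm with a capacity \cite{B,BC}. The new part of
Theorem~\ref{thm1} is the link between equality and complete pluripolarity.
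Lemma~\ref{lem2} is a version of results of Zeriahi \cite{Z} and of Levenberg
and Poletsky \cite{LP}, and the gluing in Theorem~\ref{suff} is in the spirit
of the localization principle of \cite{EW3}.

\section{Determinants and extremal functions}

We write $\DD_r=\{|z|<r\}$, $B_R=\DD_R\times\DD_R$ and $\pi(z,w)=z$. For a
function $F$ of two variables we set $\wt F(z)=F(z,f(z))$. The Green function
of $D_R$ with pole at $0$ is denoted by $g_R$. As $R\to\infty$, the domains
$D_R$ increase to $D$, so $c(D_R)\to c(D)$, and $g_R$ increases to $g$ if
$c(D)>0$. For potential theory in the plane we refer to \cite{R}.

A point $a\in\partial D_R\cap D$ satisfies $|a|=R$ or $|f(a)|=R$. Hence
\begin{equation}\label{disj}
(\partial D_{R'}\times\CC)\cap\overline B_R\cap\Gamma_f=\varnothing,
\qquad R'>R.
\end{equation}
Also, $\log|z/R|$ or $\log|f/R|$ is a barrier at such a point. Thus only points
of $\partial D$ can be irregular for $D_R$, and $D_R$ is regular whenever $D$
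is.

Let $s_m(R)$ be the supremum of $|b|$ over all holomorphic functions $F$ on
$B_R$ with $|F|\le1$ and $\wt F(z)=bz^m+O(z^{m+1})$.

\begin{lemma}\label{lem1}
The limit $s(R)=\lim s_m(R)^{1/m}$ exists and equals
$\sup_{m\ge1}s_m(R)^{1/m}$. We have $1/R\le s(R)\le c(D_R)$ and
\begin{equation}\label{sandwich}
\prod_{p<m}s_p(R)^2\le\Delta_m(R)\le(4/3)^{2m}\prod_{p<m}s_p(R/2)^2.
\end{equation}
Consequently $\gamma(f)=\inf_Rs(R)\le c(D)$.
\end{lemma}

\begin{proof}
Products of competitors give $s_{m+n}\ge s_ms_n$, and $F=z/R$ gives
$s_1\ge1/R$. For any competitor, $\log|\wt F|\le-mg_R$ on $D_R$, so
$s_m(R)\le c(D_R)^m$. This proves the assertions about $s(R)$.

Consider the Hardy space of $B_R$, with orthonormal basis $z^iw^j/R^{i+j}$. Let
$\ell_p(F)$ be the coefficient of $z^p$ in $\wt F$. By \eqref{kernel},
$(k_{pq})$ is the Gram matrix of the functionals $\ell_p$. Therefore
$\Delta_m(R)=\prod_{p<m}\tau_p^2$, where $\tau_p$ is the norm of $\ell_p$ on
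the common kernel of $\ell_0,\dots,\ell_{p-1}$. The Hardy norm satisfies
$\frac34\sup_{B_{R/2}}|F|\le\|F\|\le\sup_{B_R}|F|$. Hence
$s_p(R)\le\tau_p\le\frac43s_p(R/2)$, which is \eqref{sandwich}. It follows that
all limit points of $\Delta_m(R)^{1/m^2}$ lie between $s(R)$ and $s(R/2)$.
Since $s$ is decreasing, the lemma is proved.
\end{proof}

By the Cauchy--Binet formula, $\Delta_m(R)$ is the sum of the squared moduli of
the $m\times m$ minors of the matrix
\begin{equation}\label{matrix}
\big(R^{-i-j}\ell_p(z^iw^j)\big),\qquad 0\le p<m,\quad i,j\ge0.
\end{equation}
In particular it decreases with $R$.

Let $K\subset\Gamma_f\cap B_R$ be compact. We denote by $\UU(K,R)$ the family
of continuous plurisubharmonic functions $\psi\ge-1$ on $\CC^2$ with $\psi\le0$
on $\overline B_R$ and $\psi=-1$ on $K$. Its upper envelope on $\overline B_R$
is denoted by $\omega(\cdot,K,R)$.

\begin{lemma}\label{lem2}
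{\rm(a)} If $u$ is plurisubharmonic near $\overline B_R$, $u\le0$ on
$\overline B_R$ and $u\le-1$ on $K$, then $u\le\omega(\cdot,K,R)$ on
$\overline B_R$.

{\rm(b)} If $\omega(\cdot,K,R)>-\delta$ on a compact set
$L\subset\overline B_R$, then some $\psi\in\UU(K,R)$ exceeds $-\delta$ on $L$.

{\rm(c)} The following are equivalent.
\begin{enumerate}
\item $\Gamma_f$ is complete pluripolar.
\item For all $K$, $R$, all $x\in B_R\setminus\Gamma_f$ and all $\delta>0$
there is $u\in\psh(B_R)$ with $u\le0$, $u\le-1$ on $K$ and $u(x)>-\delta$.
\item For all $K$ and $R$ we have $\omega(\cdot,K,R)=0$ on
$\overline B_R\setminus\Gamma_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\eta>0$ and let $u_\eps$ be the standard regularizations, which
decrease to $u$. By Dini's theorem, for small $\eps$ the function
$\max(u_\eps-\eta,-1)$ is at most $0$ on $\overline B_R$ and equals $-1$ on
$K$. Gluing it to $A\log(\max(|z|,|w|)/R)-1$, with $A$ large, gives a member of
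$\UU(K,R)$ that agrees with it on $\overline B_R$.

(b) The family $\UU(K,R)$ consists of continuous functions and is closed under
finite maxima.

(c) If $\Gamma_f=\{v=-\infty\}$, then $u=\eps(v-\sup_{B_R}v)$ gives (2). Applying
(2) on $B_{R+1}$ and then (a) gives (3). Assume (3). The graph is closed in
$D\times\CC$, so its complement in $\CC^2$ is an increasing union of compact
sets $L_j\subset\overline B_j$. Exhaust $\Gamma_f$ by increasing compact sets
$K_j\subset B_j$, and choose $\psi_j\in\UU(K_j,j)$ with $\psi_j>-2^{-j}$ on
$L_j$. Then $\sum\psi_j$ is plurisubharmonic and its $-\infty$ set is
$\Gamma_f$.
\end{proof}

We will use the following cut-off twice. Let $R,\rho>0$ and let
$\chi\in C_c^\infty(D)$ with $0\le\chi\le1$. Put
\begin{equation}\label{Lambda}
\Lambda(z,w)=\chi(z)\log|w-f(z)|+C(|z|^2+|w|^2),
\end{equation}
where the first term is $0$ if $z\notin D$ or $\chi(z)=0$. For large $C$ this
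function is plurisubharmonic near every point of $B_R$ outside the set
\begin{equation}\label{bad}
\{(z,w):z\in\supp d\chi,\ |w-f(z)|<\rho\}.
\end{equation}
Indeed, $\chi$ is locally constant off $\supp d\chi$, and the first term has
bounded second derivatives where $|w-f(z)|\ge\rho/2$. Note that $\Lambda$ is
bounded above on $B_R$, is finite off $\Gamma_f$, and equals $-\infty$ on the
graph over $\{\chi=1\}$.

\section{Graphs with trivial pluripolar hull}

We need H\"ormander's theorem \cite[Theorem 4.4.2]{H} in the following form. If
$\Omega$ is a bounded pseudoconvex domain, $\Phi\in\psh(\Omega)$, and $\alpha$
is a $\dbar$-closed $(0,1)$-form with $\int|\alpha|^2e^{-\Phi}<\infty$, then
$\dbar\sigma=\alpha$ has a solution with
$\int|\sigma|^2e^{-\Phi}\le C\int|\alpha|^2e^{-\Phi}$, where $C$ depends only
on $\Omega$.

\begin{theorem}\label{nec}
If $\Gamma_f$ is complete pluripolar, then all $D_R$ are regular and
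$\gamma(f)=c(D)$.
\end{theorem}

\begin{proof}
Fix $R$, choose $r>0$ with $\overline\DD_r\subset D_R$, and let $K$ be the graph
over $\overline\DD_r$. Let $\delta>0$. Constants $C$ may depend on everything
except the integer $m$.

\smallskip
\emph{Step 1.} We show that $D_R$ is regular at each
$a\in\partial D_R\cap\partial D$. By Lemma~\ref{lem2} some $\psi\in\UU(K,R)$
exceeds $-\delta$ near $\{a\}\times\overline\DD_R$. The function $\wt\psi$ is
subharmonic and non-positive on $D_R$, and equals $-1$ on $\overline\DD_r$. By
the extended maximum principle, $g_R\le-A_0\wt\psi$ on
$D_R\setminus\overline\DD_r$, where $A_0=\max_{\partial\DD_r}g_R$. Hence
$\limsup_{z\to a}g_R(z)\le A_0\delta$. As $\delta$ is arbitrary, $g_R$ tends to
$0$ at $a$, and $a$ is regular.

\smallskip
\emph{Step 2.} Put $G=D_{R+2}$ and $c=c(G)$. We construct holomorphic functions
$\phi_m$ on $G$ with
\begin{equation}\label{phim}
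\phi_m(z)=z^m+O(z^{m+1}),\qquad\|\phi_m\|_{L^2(G)}\le Cc^{-m}.
\end{equation}
On $\DD_r$ we have $-g_{R+2}=\log|z|+\operatorname{Re}h$, with $h$ holomorphic
and $h(0)=\log c$. The function $\phi=z^me^{(m+1)(h-h(0))}$ satisfies
\begin{equation*}
|\phi|\,e^{(m+1)g_{R+2}}=c^{-m-1}|z|^{-1}.
\end{equation*}
Take $\chi_0\in C_c^\infty(\DD_r)$ equal to $1$ near $0$, and solve
$\dbar\sigma=\phi\,\dbar\chi_0$ on $G$ with the weight $\Phi=-2(m+1)g_{R+2}$.
Then $\int|\sigma|^2e^{-\Phi}\le Cc^{-2m}$. Near $0$ the function $\sigma$ is
holomorphic and $|\sigma|^2|z|^{-2m-2}$ is integrable, so $\sigma=O(z^{m+1})$.
Since $\Phi\le0$ and $|\chi_0\phi|\le Cc^{-m}$, the function
$\phi_m=\chi_0\phi-\sigma$ satisfies \eqref{phim}.

\smallskip
\emph{Step 3.} Now we extend $\phi_m$ from the graph to the bidisc. By
\eqref{disj} and Lemma~\ref{lem2} there is $\psi\in\UU(K,R+1)$ with
$\psi>-\delta$ on $(\partial G\times\CC)\cap\overline B_{R+1}$. Choose
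$\chi\in C_c^\infty(G)$, equal to $1$ near $\overline\DD_r$, with $\supp d\chi$
so close to $\partial G$ that $\psi>-\delta$ on
$(\supp d\chi\times\CC)\cap\overline B_{R+1}$.

Let $A=2\log(R/r)+1$. Solve $\dbar\sigma=\phi_m(z)\dbar\chi(z)$ on $B_{R+1}$
with the weight $2Am\psi$. With $M=c^{-m}e^{A\delta m}$ we obtain
\begin{equation*}
\int_{B_{R+1}}|\sigma|^2e^{-2Am\psi}\le CM^2.
\end{equation*}
As $\psi\le0$, the holomorphic function $F=\chi\phi_m-\sigma$ satisfies
$|F|\le CM$ on $B_R$. On a fixed neighborhood of $K$ the function $\sigma$ is
holomorphic and $\psi<-\frac12$. Therefore $|\sigma|\le CMe^{-Am/2}$ on $K$.

Let $T(z)$ be the Taylor polynomial of degree $m$ of $\wt\sigma$. By Cauchy's
estimates,
\begin{equation*}
|T|\le C(m+1)(R/r)^mMe^{-Am/2}\le CM\quad\text{on }\DD_R.
\end{equation*}
Moreover $\wt F+T=z^m+O(z^{m+1})$. Hence $s_m(R)\ge1/(CM)$, and
$s(R)\ge ce^{-A\delta}$. Since $A$ does not depend on $\delta$, we get
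$s(R)\ge c\ge c(D)$. Now apply Lemma~\ref{lem1}.
\end{proof}

\begin{theorem}\label{suff}
If $\gamma(f)=c(D)$ and all $D_R$ are regular, then $\Gamma_f$ is complete
pluripolar.
\end{theorem}

\begin{proof}
We verify condition (2) of Lemma~\ref{lem2}(c). Fix $R$, a compact set
$K\subset\Gamma_f\cap B_R$ and $0<\delta<1$.

\smallskip
\emph{Step 1.} Assume that $c(D)>0$, and choose $\kappa>0$ with $g>\kappa$ on
$\pi(K)$. We show that there is a polar set $E\subset D$ such that
\begin{equation}\label{ongraph}
\omega\big((z,f(z)),K,R\big)\ge-g(z)/\kappa
\quad\text{if }z\in D\setminus E,\ (z,f(z))\in\overline B_R.
\end{equation}
For each positive integer $\nu$ we have $s(\nu)\ge c(D)$. Hence there are
$m\ge1$ and $F$ holomorphic on $B_\nu$ with $|F|\le1$,
$\wt F=bz^m+O(z^{m+1})$ and $|b|^{1/m}\ge c(D)e^{-1/\nu}$. Put
$u_\nu=\frac1m\log|F|$. The function $v_\nu=\wt u_\nu+g_\nu$ is subharmonic and
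non-positive on $D_\nu$, and
\begin{equation*}
v_\nu(0)\ge\log c(D)-1/\nu-\log c(D_\nu)\to0.
\end{equation*}
Pass to a subsequence with $\sum|v_\nu(0)|<\infty$. On each $D_k$ a tail of
$\sum v_\nu$ is subharmonic, hence finite off a polar set. So $v_\nu\to0$ and
$\wt u_\nu\to-g$ outside a polar set $E$. For large $\nu$ we have
$\wt u_\nu\le-g_\nu\le-\kappa$ on $\pi(K)$. Lemma~\ref{lem2}(a), applied to
$u_\nu/\kappa$, gives \eqref{ongraph}.

\smallskip
\emph{Step 2.} We find a compact polar set $J\subset\partial D$ with the
following property. For every $x_0=(z_0,w_0)\in B_R\setminus\Gamma_f$ with
$z_0\notin J$ there is $u\in\psh(B_R)$ such that $u\le0$, $u\le-1$ on $K$ and
$u(x_0)>-4\delta$.

If $c(D)>0$, choose $t\in(0,\delta\kappa)$ such that the level set $\{g=t\}$
misses $E$. This is possible because polar sets have length zero. Put
$G=\{g>t\}$. If $c(D)=0$, put $G=D$. In both cases $\pi(K)\subset G$, and
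\begin{equation*}
J=\overline G\cap\partial D\cap\overline\DD_R
\end{equation*}
is compact and polar. In the first case this is Kellogg's theorem, since the
points of $J$ are irregular for $D$.

Let $x_0$ be given. By Evans' theorem there is a subharmonic function $v$ on
$\CC$ with $v=-\infty$ on $J$, $v\le0$ on $\overline\DD_R$ and
$v(z_0)>-\delta$. The set $X=\overline\DD_R\cap\{v\ge-1\}$ is compact and
misses $J$, so $\overline G\cap X$ is a compact subset of $D$.

By \eqref{ongraph} and Lemma~\ref{lem2}(b), some $\psi\in\UU(K,R)$ exceeds
$-\delta$ on the part of the graph over $\partial G\cap X$ that lies in
$\overline B_R$. (If $c(D)=0$, then $\partial G\cap X$ is empty and we take
$\psi=-1$.) By compactness there is $\rho>0$ such that
\begin{equation}\label{collar}
\psi(z,w)>-\delta\quad\text{if }(z,w)\in\overline B_R,\
\dist(z,\partial G\cap X)\le\rho,\ |w-f(z)|\le\rho.
\end{equation}
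Take $\chi\in C_c^\infty(D)$, $0\le\chi\le1$, equal to $1$ near
$\overline G\cap X$. If its support is close enough to $\overline G\cap X$,
then every point of $X\cap\supp d\chi$ is within distance $\rho$ of
$\partial G\cap X$. With $\Lambda$ as in \eqref{Lambda}, put
\begin{equation*}
S(z,w)=\eps\Lambda(z,w)+v(z)-2\delta,\qquad u=\max(\psi,S).
\end{equation*}
Here $\eps>0$ is so small that $\eps\Lambda\le\delta$ on $B_R$ and
$\eps\Lambda(x_0)>-\delta$. Thus $S\le v-\delta\le-\delta$ and
$u(x_0)>-4\delta$.

Over the open set $\{v<-1\}$ we have $S<-1$, so $u=\psi$. Near a point of
\eqref{bad} that lies over $X$ we have $u=\psi$ by \eqref{collar}. Near every
other point of $B_R$ the function $S$ is plurisubharmonic. Hence
$u\in\psh(B_R)$ and $u\le0$. At a point of $K$, either $v<-1$ or $\chi=1$. In
both cases $S<-1$, so $u=-1$ on $K$.

\smallskip
\emph{Step 3.} It remains to treat the points over $J$. Apply Step 2 with $R+1$
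in place of $R$, and call the resulting polar set $J$ again. By
Lemma~\ref{lem2}(a),
\begin{equation}\label{offJ}
\omega(\cdot,K,R)>-4\delta\quad\text{on }
\overline B_R\setminus\big(\Gamma_f\cup(J\times\CC)\big).
\end{equation}
Let $x_0=(z_0,w_0)\in B_R$ with $z_0\in J$. Choose $R'>R$ with
$\pi(K)\subset D_{R'}$, and $\kappa'>0$ with $g_{R'}>\kappa'$ on $\pi(K)$.
Since $D_{R'}$ is regular, $g_{R'}$ extends by $0$ to a continuous function on
$\CC\setminus\{0\}$, and $g_{R'}(z_0)=0$.

For large $j$ the compact set
$Y_j=\{z\in\partial D_{R'}:\dist(z,J)\ge1/j\}$ is not polar. Let $h_j$ be the
Green function, with pole at $0$, of the component of $\CC\setminus Y_j$ that
contains $D_{R'}$. Extend it by $0$ and take the upper semicontinuous
regularization. Then $h_j\ge g_{R'}$, and $h_j$ decreases to a subharmonic
function $h$ on $\CC\setminus\{0\}$, which vanishes on $\partial D_{R'}$
outside a polar set.

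The function $h-g_{R'}$ is bounded and upper semicontinuous, and it is
subharmonic off $\partial D_{R'}$. By the extended maximum principle it is
non-positive outside a polar set. The sub-mean value inequality now gives
$h(z_0)\le g_{R'}(z_0)=0$. So we can fix $j$ with $h_j(z_0)<\delta\kappa'$.

By \eqref{disj}, \eqref{offJ} and Lemma~\ref{lem2}(b), some $\psi\in\UU(K,R)$
exceeds $-4\delta$ on $(Y_j\times\CC)\cap\overline B_R$. Put
\begin{equation*}
u(z,w)=\max\big(\psi(z,w),\,-h_j(z)/\kappa'-4\delta\big).
\end{equation*}
Near $Y_j\times\CC$ we have $u=\psi$, and $-h_j$ is subharmonic off $Y_j$. Thus
$u\in\psh(B_R)$. Moreover $u\le0$, $u=-1$ on $K$ and $u(x_0)>-5\delta$.
Together with \eqref{offJ} this proves condition (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} and Corollary~\ref{cor1}]
Combine Lemma~\ref{lem1} with Theorems~\ref{nec} and~\ref{suff}. For the
corollary, note that $\DD$ is regular, that $c(\DD)=1$, and that $\Delta_m(R)$
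decreases with $R$.
\end{proof}

\section{Integer coefficients, random coefficients and families}

Subtracting a constant from $f$ does not affect complete pluripolarity of the
graph, so we continue to assume that $f(0)=0$.

\begin{theorem}\label{integer}
Let $D\ni0$ be a regular domain with $c(D)=1$. If $f$ is holomorphic on $D$, is
not algebraic, and has integer Taylor coefficients at $0$, then $\Gamma_f$ is
complete pluripolar.
\end{theorem}

\begin{proof}
We use the usual auxiliary polynomial. Siegel's lemma states that $M$
homogeneous linear equations in $N>M$ unknowns, with integer coefficients
bounded by $A\ge1$, have a non-zero integer solution bounded by
$(NA)^{M/(N-M)}$.

We look for $P\in\ZZ[z,w]$, of degree less than $k^2$ in each variable, with
$\wt P=O(z^{k^3})$. Choose $r<1$ such that $\overline\DD_r\subset D$ and
$|f|\le1$ on $\overline\DD_r$. Then $N=k^4$, $M=k^3$ and $A=r^{-k^3}$. So there
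is a solution $P\ne0$ with coefficients at most $e^{O(k^2)}$, and
$|P|\le e^{C_Rk^2}$ on $B_R$. Since $f$ is not algebraic,
$\wt P=bz^m+O(z^{m+1})$ with $m\ge k^3$ and $b$ a non-zero integer. Hence
$s(R)\ge e^{-C_R/k}$ for every $k\ge2$. Thus $\gamma(f)\ge1$, and
Theorem~\ref{thm1} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(b)]
By the P\'olya--Carlson theorem \cite{C}, $\partial\DD$ is the natural boundary
of $f$. Hence $f$ is not algebraic, and we can apply Theorem~\ref{integer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(c)]
Both distributions satisfy
\begin{equation*}
C_0:=\sup_{a\in\CC}\EE\log^+\frac1{|\xi_n-a|}<\infty.
\end{equation*}
Fix $d\ge2$. For $n\ge1$ put $m=nd$ and
\begin{equation*}
H_n=\det\big(\ell_p(z^iw^j)\big),\qquad 0\le p<m,\quad 0\le i<n,\quad 0\le j<d.
\end{equation*}
This is a homogeneous polynomial of degree $L=nd(d-1)/2$ in the coefficients of
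$f$. For $f=z^n$ the matrix is a permutation matrix. Hence $\pm H_n$ is a monic
polynomial of degree $L$ in $a_n$. If $c_n\ne0$, we can write
\begin{equation*}
|H_n|=|c_n|^L\prod_{l=1}^L|\xi_n-\lambda_l|,
\end{equation*}
where the $\lambda_l$ depend only on the other coefficients. By independence
and Markov's inequality, $|H_n|\ge(|c_n|e^{-\sqrt n})^L$ with probability at
least $1-C_0/\sqrt n$.

Let $n$ run through a sequence along which $|c_n|^{1/n}\to1$ and
$\sum n^{-1/2}<\infty$. By the Borel--Cantelli lemma, almost surely
$|H_n|\ge e^{-o(n^2)}$. Selecting one minor of \eqref{matrix} gives
\begin{equation*}
\Delta_m(R)\ge R^{-m(n+d-2)}|H_n|^2.
\end{equation*}
So almost surely $\limsup\Delta_m(R)^{1/m^2}\ge R^{-1/d}$ for all $R$ and all
$d$. Let $d\to\infty$ and use Corollary~\ref{cor1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The case $D=\CC$ is trivial. Otherwise we may assume that $0\in D$ and
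$f_t(0)=0$, and we have $c(D)>0$. Suppose that $\Gamma_{f_{t_0}}$ is complete
pluripolar. It suffices to work on a domain $T'\Subset T$ containing $t_0$.

Let $\phi_{m,R}(t)=m^{-2}\log\Delta_m(R)$, computed for $f_t$. By
\eqref{matrix} these functions are plurisubharmonic. Given a domain
$G\Subset D$ containing $0$, for large $R$ all graphs over $G$ with $t\in T'$
lie in $B_{R/2}$. By \eqref{sandwich} we then have
$\phi_{m,R}\le\log c(G)+o(1)$ as $m\to\infty$, uniformly on $T'$.

Let $\phi_R$ be the upper semicontinuous regularization of
$\limsup_m\phi_{m,R}$. It is plurisubharmonic for large $R$, and it decreases
as $R\to\infty$ to a function $\phi\le\log c(D)$. By Theorem~\ref{thm1},
$\phi(t_0)=\log c(D)$. The maximum principle gives $\phi\equiv\log c(D)$.
Negligible sets are pluripolar \cite{BT}, so $\phi_R=\limsup_m\phi_{m,R}$ for
all large integers $R$ outside one pluripolar set. Outside this set
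$\gamma(f_t)=c(D)$, and Theorem~\ref{thm1} applies.
\end{proof}

\section{Lacunary sums}

For gap series we will produce polynomials whose restrictions to the graph
behave like a power of $z$ only near $\partial\DD$. The following variant of
Theorem~\ref{suff} shows that this is enough.

\begin{lemma}\label{strip}
Let $f$ be holomorphic on $\DD$. Suppose that for every $\eps>0$ there are
$r<1$ and functions $u_\nu\in\psh(\CC^2)$ such that
\begin{enumerate}
\item $\limsup_\nu\sup_{\overline B_R}u_\nu\le\eps\log R$ for every $R>1$;
\item $\wt u_\nu\to\log|z|$ in $L^1_{\rm loc}(\{r<|z|<1\})$.
\end{enumerate}
Then $\Gamma_f$ is complete pluripolar.
\end{lemma}

\begin{proof}
Fix $R>1$, a compact set $K\subset\Gamma_f\cap B_R$ and
$x_0\in B_R\setminus\Gamma_f$. Take $0<r_0<1$ with $\pi(K)\subset\DD_{r_0}$.
Given $\eps$, choose $r_1\in(\max(r,r_0),1)$ and $0<\delta<\eps$ with
$8\delta<|\log r_1|$.

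By Hartogs' lemma and the maximum principle, $\wt u_\nu<\log r_1+\delta$ on
$\overline\DD_{r_1}$ for large $\nu$. By the Brelot--Cartan theorem,
$\limsup\wt u_\nu=\log|z|$ on the annulus outside a polar set. Choose
$r_2\in(e^{-\delta},1)$ such that $\partial\DD_{r_2}$ misses this set. We
regularize the $u_\nu$ with $\nu$ large and take the maximum of finitely many
of them. This gives a continuous $u\in\psh(\CC^2)$ with
\begin{equation*}
u<\eps\log R+\delta\ \text{ on }\overline B_R,\qquad
\wt u<\log r_1+\delta\ \text{ on }\overline\DD_{r_1},\qquad
\wt u>-\delta\ \text{ on }\partial\DD_{r_2}.
\end{equation*}
Choose $0<\rho<1-r_2$ so small that $u<\log r_1+\delta$ on the tube
\begin{equation*}
T=\{|z|\le r_1,\ |w-f(z)|\le\rho\},
\end{equation*}
and that $u>-\delta$ where $\big||z|-r_2\big|\le\rho$ and $|w-f(z)|\le\rho$.

Take $\chi\in C_c^\infty(\DD_{r_2+\rho})$, $0\le\chi\le1$, equal to $1$ on
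$\overline\DD_{r_2}$. With $\Lambda$ as in \eqref{Lambda}, put
$S=\eta\Lambda-2\delta$. For small $\eta>0$ we have $S\le-\delta$ on $B_R$, and
$S>-3\delta$ both at $x_0$ and on the part of $B_R$ where $|z|<1$ and
$|w-f(z)|\ge\rho$. On the set \eqref{bad} we have $u>S$, so $\max(u,S)$ is
plurisubharmonic on $B_R$. Let $\lambda(z)=\frac12\log|z|-3\delta$, and define
on $B_R$
\begin{equation*}
W=\begin{cases}
\max(u,S)&\text{if }|z|\ge r_2,\\
\max(u,S,\lambda)&\text{if }|z|<r_2\text{ and }(z,w)\notin T,\\
\max(S,\lambda)&\text{on }T.
\end{cases}
\end{equation*}
Near $|z|=r_2$ we have $\max(u,S)>-3\delta>\lambda$. Near the part of
$\partial T$ where $|z|=r_1$ we have $u<\lambda$, and near the part where
$|w-f(z)|=\rho$ we have $u<S$. Since $S$ is plurisubharmonic over $\DD_{r_2}$,
it follows that $W\in\psh(B_R)$.

We have $W\le\eps(1+\log R)$, $W(x_0)>-3\eps$, and
$W=\lambda\le\frac12\log r_0$ on $K$. As $r_0$ does not depend on $\eps$, the
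functions $2\big(W-\eps(1+\log R)\big)/|\log r_0|$ verify condition (2) of
Lemma~\ref{lem2}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
Fix an integer $M\ge2$ and put $d=2M$. We will verify the hypothesis of
Lemma~\ref{strip} with $\eps=2/M$. Choose integers $N=N_\nu\to\infty$ with
$a_N\ne0$ and $|a_N|^{1/N}\to1$. We suppress the index $\nu$, and
\emph{bounded} will mean bounded independently of $\nu$. Write
\begin{equation*}
f=p+h,\qquad p=\sum_{n\le N/d}a_nz^n,\qquad h=\sum_{n>N/d}a_nz^n.
\end{equation*}
For each $C$, the series $h$ has a bounded number of non-zero terms of degree
at most $CN$, and $\max_{n\le CN}|a_n|\le e^{o(N)}$.

\smallskip
\emph{Step 1.} We construct a polynomial $Q(z,w)=\sum_{l<d}Q_l(z)w^l$ with
$\deg Q_l<N$, with a bounded number of terms, and with largest coefficient of
modulus $1$, such that
\begin{equation}\label{vanish}
\phi(z):=Q(z,h(z))=O(z^{MN}).
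\end{equation}
Let $n_1,\dots,n_s$ be the exponents below $MN$ that occur in $h$. Their number
is bounded, and $N$ is one of them. Put
\begin{equation*}
A_j=[0,N)\cap\Big\{\sum m_in_i:\ m_i\in\ZZ,\ \sum|m_i|\le j\Big\}.
\end{equation*}
Since $1\le\#A_j\le(2j+1)^s$, these cardinalities cannot double a large number
of times in a row. So there is a bounded $j$ with $\#A_{j+d+M}<2\,\#A_j$.

We allow the $Q_l$ to have exponents in $A_j$ only, which gives $d\,\#A_j$
unknowns. Every exponent below $MN$ that can occur in $\phi$ has the form
$tN+i$ with $0\le t<M$ and $i\in A_{j+d+M}$. So \eqref{vanish} amounts to fewer
than $2M\,\#A_j=d\,\#A_j$ homogeneous linear equations. Hence $Q$ exists.

\smallskip
\emph{Step 2.} Write $\phi=\sum b_nz^n$. We show that, along a subsequence,
there are integers $m$ and constants $\mu\in[M,\infty)$ and $c>0$ with
\begin{equation}\label{lead}
m/N\to\mu,\qquad |b_m|=e^{o(N)},\qquad\max_{n<m}|b_n|\le e^{-cN}.
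\end{equation}

Fix a non-principal ultrafilter $\uf$ on the indices $\nu$. Call a complex
sequence $(x_\nu)$ \emph{moderate} if $\lim_\uf N^{-1}\log|x_\nu|\le0$, and
\emph{negligible} if this limit is negative. The moderate sequences modulo the
negligible ones form a field $\Bbbk$ of characteristic $0$. Let $\mathcal G$ be
the totally ordered group of integer sequences that are $O(N)$, two of them
being identified if they agree for $\uf$-almost all $\nu$. The natural additive
map $\mathcal G\to\Bbbk$ is injective.

Let $\mathcal R$ be the ring of formal series $\sum\alpha_nZ^n$, with
$0\le n\in\mathcal G$ and $\alpha_n\in\Bbbk$, that have finitely many terms
with $n\le CN$ for each $C$. It is an integral domain, as one sees from the
lowest terms. It carries the $\Bbbk$-linear derivation $\theta$ given termwise
by $\theta Z^n=nZ^n$.

Consider a sequence of power series that has, for each $C$, a bounded number of
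terms of degree at most $CN$, whose largest coefficient is moderate. It has a
\emph{reduction} in $\mathcal R$, in which the coefficient of $Z^n$ is the
class of the sequence of coefficients of $z^{n_\nu}$. Reduction respects sums
and products, because each coefficient of a product involves only a bounded
number of terms. Let $H$ and $\widehat Q_l$ be the reductions of $h$ and $Q_l$.
The $\widehat Q_l$ are finite sums with exponents in $[0,N)$, and they are not
all zero. The term $Z^N$ occurs in $H$. We claim that
\begin{equation}\label{nonzero}
\sum_l\widehat Q_lH^l\ne0.
\end{equation}

Suppose first that $H$ is a finite sum, with highest exponent $n^*\ge N$. If
$\widehat Q_l\ne0$, the highest exponent of $\widehat Q_lH^l$ lies in
$[ln^*,ln^*+N)$. These intervals are disjoint, so \eqref{nonzero} holds.

Now suppose that $H=\sum\alpha_nZ^n$ has infinitely many terms and that
\eqref{nonzero} fails. Then $H$ is algebraic over the field of fractions
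$\mathbb K$ of the ring of finite sums. In characteristic $0$ the finite
extension $\mathbb K(H)$ is stable under $\theta$. Hence
$H,\theta H,\theta^2H,\dots$ are linearly dependent over $\mathbb K$. After
clearing denominators we obtain
\begin{equation}\label{ode}
\sum_{i=1}^kZ^{e_i}\,p_i(\theta)H=0,\qquad 0\le e_1<\dots<e_k\le C_0N,
\end{equation}
with $k\ge1$ and non-zero polynomials $p_i$ over $\Bbbk$.

The exponents of $H$ are not bounded by any multiple of $N$, and the number of
them in $[2^jN,2^{j+1}N]$ is bounded independently of $j$. So there are
infinitely many exponents $n$ of $H$ for which $[n-C_0N,n)$ contains no other
one. For such $n$ the coefficient of $Z^{n+e_1}$ in \eqref{ode} is
$p_1(n)\alpha_n$. Thus $p_1$ has infinitely many zeros in $\Bbbk$, a
contradiction. This proves \eqref{nonzero}.

The sum in \eqref{nonzero} is the reduction of $\phi$. Let $m$ be its lowest
exponent. Then $m\ge MN$ by \eqref{vanish}, the sequence $b_m$ is moderate but
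not negligible, and $\max_{n<m}|b_n|$ is negligible. Passing to a subsequence
we obtain \eqref{lead}.

\smallskip
\emph{Step 3.} Put $P(z,w)=Q(z,w-p(z))$ and $u_\nu=(\mu N)^{-1}\log|P|$. For
$R>1$ we have $|w-p(z)|\le e^{o(N)}R^{N/d}$ on $\overline B_R$, and therefore
$|P|\le e^{o(N)}R^{2N}$. This gives condition (1) of Lemma~\ref{strip} with
$\eps=2/M$.

Next, $\wt P=\phi$ is bounded on each circle $|z|=\varrho<1$, independently of
$\nu$. By Cauchy's estimates and \eqref{lead},
\begin{equation*}
|\phi(z)|\le me^{-cN}+C_\varrho\,\frac{(|z|/\varrho)^m}{1-|z|/\varrho},
\qquad|z|<\varrho.
\end{equation*}
Since $\varrho$ can be taken arbitrarily close to $1$, the subharmonic
functions $\wt u_\nu-\log|z|$ have upper limit at most $0$, locally uniformly
on the annulus $e^{-c/\mu}<|z|<1$. On the other hand
$\max_{|z|=t}|\phi|\ge|b_m|t^m$, so their maxima over any circle $|z|=t$ in the
annulus tend to $0$. Hence a subsequence converges in $L^1_{\rm loc}$ to a
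subharmonic function $v\le0$. By Hartogs' lemma $v$ attains the value $0$, so
$v\equiv0$. This is condition (2) of Lemma~\ref{strip}, and the proof is
complete.
\end{proof}

\begin{remark}
Two classical cases are not settled here. We do not know whether
Theorem~\ref{thm2}(a) holds under Fabry's condition $n_k/k\to\infty$, because
Step 2 needs a bounded number of terms at each scale. The proof of
Theorem~\ref{thm2}(c) does not cover random signs $\xi_n=\pm1$ with general
$c_n$, because $H_n$ may vanish at both values. By Corollary~\ref{cor1}, both
are questions about the size of $\Delta_m(R)$.
\end{remark}

\end{document}
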